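\documentclass[11pt,fleqn]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[font=small,labelfont=bf]{caption}
\newcommand{\mev}{\:\text{MeV}}
\newcommand{\gev}{\:\text{GeV}}
\newcommand{\tev}{\:\text{TeV}}
\newcommand{\re}{\,\text{Re}\,}
\newcommand{\im}{\,\text{Im}\,}
\newcommand{\tr}{\,\text{tr}}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\mq}{m_{\tilde q}}

\title{\Large\bf Baryogenesis from Charginos in a Modulus Dominated Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluinos from the late decay of a modulus can create the baryon asymmetry. In the known mechanism for heavy squarks, the yield is at most $3\times10^{-4}$ baryons per gluino and falls with the square of the stop mass. We show that, if the higgsino is the lightest superpartner, gluino decays produce a chargino asymmetry which is independent of the squark mass scale, and we calculate it in closed form. R-parity violating chargino decays turn it into baryon number. With MSSM fields only, we obtain $2\times10^{-3}$ baryons per gluino at maximal phase, even for $50\tev$ squarks and an R-parity violating coupling of $10^{-2}$.
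\end{abstract}

\section{Introduction}

In many string and M-theory compactifications, the radiation of the hot universe stems from the decay of a modulus shortly before nucleosynthesis~\cite{Coughlan}. The released entropy dilutes an earlier matter asymmetry, and the temperature never returns to the electroweak scale. This suggests that the baryons were made by the decay products of the modulus.\footnote{See~\cite{Kitano,Allahverdi,Ishiwata} for other realizations of this idea, and~\cite{Baer} for a recent study of modulus cosmology with light higgsinos and R-parity violation.}

Kane and Winkler~\cite{KW} showed that the Minimal Supersymmetric Standard Model (MSSM) with the operator $W\supset UDD$ can do the job. The modulus decays to gluinos, and a phase of the gluino mass makes the rates for $\tilde g\to tsb$ and $\tilde g\to\bar t\bar s\bar b$ differ. They found an asymmetry $\epsilon_{\text{CP}}\lesssim3\times10^{-4}$ per gluino. This is just enough if the phase exceeds about $10^\circ$, the R-parity violating coupling is large, and the stop is not much heavier than the gluino. The last condition arises because the loop diagram has one more squark propagator than the tree diagram. The same suppression is present in the related calculations for the bino~\cite{Cui,ACN}, recently extended to general squark flavor mixing~\cite{ACK}, and for a hidden gaugino~\cite{Pierce}. A large thermal abundance can compensate for it, but modulus decay offers no such reserve.

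In this work, we remove the suppression without adding fields or phases. We require that the higgsino is the lightest superpartner. The mechanism then has two steps. First, R-parity \emph{conserving} gluino decays produce more $\chi^-$ than $\chi^+$. The necessary absorptive part comes from the exchange of the light Higgs doublet, so the squark mass scale cancels in the asymmetry. Second, the charginos decay as $\chi^-\to bbs$. This mode can dominate even for small couplings and heavy squarks, since the weak decay to the almost degenerate neutral higgsino has very little phase space.

Several ingredients have appeared before. Cline and Raby~\cite{ClineRaby} generated baryons through an intermediate squark asymmetry, which requires squarks below the gaugino mass. Closest to our work, Rompineve~\cite{Rompineve} produced a higgsino asymmetry in the decay of an additional singlet and converted it through $UDD$. He also pointed out that higgsino oscillations endanger such an asymmetry. Charged particles serve as intermediate carriers in mesogenesis~\cite{Elor,Elahi}, and R-parity violating chargino decays have been studied as a collider signal~\cite{Bomark}. What is new here, to our knowledge, is that the MSSM gluino itself provides an unsuppressed chargino asymmetry.

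We derive this asymmetry at leading order for arbitrary gaugino and higgsino mass ratios, with the result given in~\eqref{eq:main}. We then determine which fraction survives in the plasma. For a reheating temperature of $50\mev$, the baryon yield reaches eight times the maximum of~\cite{KW}. For squarks at $50\tev$, the gain at equal gluino and squark masses is almost two orders of magnitude. Finally, we apply the same idea to a hidden sector gaugino.

\section{Modulus Cosmology}

We take the cosmological input from~\cite{KW}. A modulus $\varrho$ with decay rate $\Gamma_\varrho=c\,m_\varrho^3/M_{\text P}^2$ dominates the universe. Its decay temperature and its number density per final entropy are
\begin{equation}\label{eq:cosmo}
 T_\varrho\simeq20\mev\,\sqrt c\,\Big(\frac{m_\varrho}{100\tev}\Big)^{3/2}\,,\qquad
 Y_\varrho=\frac{3\,T_\varrho}{4\,m_\varrho}\,.
\end{equation}
Gauginos are produced in pairs, and eight out of twelve are gluinos. Hence
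\begin{equation}\label{eq:Yb}
 Y_b=Y_{\tilde g}\;\epsilon_{\text{CP}}\,,\qquad
 Y_{\tilde g}=\frac43\,\text{Br}(\varrho\to\tilde\lambda\tilde\lambda)\,Y_\varrho\,,
\end{equation}
where $\epsilon_{\text{CP}}$ is the net baryon number per gluino. The type IIb, heterotic and M-theory models of~\cite{KW} all give $Y_{\tilde g}\lesssim6\times10^{-7}$.

The largest values occur in M-theory, where $m_\varrho\simeq2\,m_{3/2}=(60-160)\tev$ and the gaugino channel contributes $0.1-6$ to $c$. The decays to Higgs bosons and higgsinos are suppressed by $\mu^2/m_{3/2}^2$, so that gauginos dominate for a light higgsino. As our reference point we choose
\begin{equation}\label{eq:ref}
 m_\varrho=100\tev\,,\quad c=6\qquad\Longrightarrow\qquad
 T_\varrho\simeq49\mev\,,\quad Y_{\tilde g}\simeq4.9\times10^{-7}\,.
\end{equation}
The observed $Y_b=8.7\times10^{-11}$~\cite{Planck} then requires $\epsilon_{\text{CP}}=1.8\times10^{-4}$.

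It is instructive to see what the direct decay $\tilde g\to tsb$ can supply at best. We label bino and wino by $i=1,2$, denote their masses by $m_i$ and set $x_i=m_i^2/\mg^2$. We take the rates from section~4 of~\cite{KW} for a stop $\tilde t_1=c_t\tilde t_R+s_t\tilde t_L$ and omit the R-parity conserving width, which can only increase the asymmetry. This gives
\begin{equation}
 |\epsilon_{\text{dir}}|\le\frac{\mg^2}{m_{\tilde t}^2}\sum_i\left[
 \frac{\sqrt{x_i}f_2(x_i)}{16\pi}\left(\kappa_{iR}^2c_t^4+\kappa_{iL}^2s_t^4\right)
 +\frac{(1-x_i)^5}{20\pi}\,|\kappa_{iR}\kappa_{iL}|\,c_t^2s_t^2\right],
\end{equation}
with $\kappa_{1R}^2=8g_1^2/9$, $\kappa_{1L}^2=g_1^2/18$, $\kappa_{2R}=0$ and $\kappa_{2L}^2=g_2^2/2$. The function $f_2$ is defined in~\eqref{eq:f} and obeys $\sqrt xf_2(x)<0.16$. Throughout, we use the multi-TeV values
\begin{equation}
 g_1^2=0.135\,,\qquad g_2^2=0.40\,,\qquad y_t^2=0.60
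\end{equation}
for the hypercharge, weak and top Yukawa couplings. The coefficients of $c_t^4$, $c_t^2s_t^2$ and $s_t^4$ are then below $3.9$, $4.8$ and $6.7$ in units of $10^{-4}$. Therefore
\begin{equation}\label{eq:direct}
 |\epsilon_{\text{dir}}|<7\times10^{-4}\;\frac{\mg^2}{m_{\tilde t}^2}
\end{equation}
for any phase, mixing angle, electroweak gaugino masses and R-parity violating coupling. Even for the largest $Y_{\tilde g}$, the direct mechanism fails once $m_{\tilde t}\gtrsim2.2\,\mg$. In particular, it fails for squarks near $m_{3/2}\simeq50\tev$ and gluinos at or below $10\tev$. We now turn to a source of asymmetry which is not subject to~\eqref{eq:direct}.

\section{Gluino Decay}\label{sec:gluino}

We consider the mass ordering
\begin{equation}
 \mu<m_1,\,m_2<\mg\ll\mq\,,
\end{equation}
with the second Higgs doublet as heavy as the squarks. The only phase resides in the gluino mass, $M_3=\mg\,e^{-2i\phi}$, while the electroweak parameters are real and positive. This pattern was also favored in~\cite{KW}, where $\phi$ is called $\phi_{12}$. In this section we neglect electroweak symmetry breaking and all Yukawa couplings except that of the top quark. The superpotential contains
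\begin{equation}
 W\supset h_t\,U\,Q\!\cdot\!H_u+\mu\,H_u\!\cdot\!H_d+2\lambda\,U s^c b^c\,,\qquad h_t=\frac{y_t}{\sin\beta}\,,
\end{equation}
where $Q=(t,b)_L$, $U=t^c$, and the dot is the antisymmetric $SU(2)$ product. The coupling $\lambda=\lambda''_{323}$ is normalized as in~\cite{KW}.

The higgsinos form a Dirac doublet $\chi=(\chi^+,\chi^0)$ with $\chi_L=\tilde h_u$. Gluinos decay to $\chi$ or $\bar\chi$ either directly or through a wino or bino. Since the gluino is an $SU(2)$ singlet, exactly half of the higgsinos are charged once all other particles are summed over. The excess of $\chi^-$ over $\chi^+$ per gluino is thus
\begin{equation}\label{eq:defeps}
 \epsilon_\chi=\frac{\Delta\Gamma}{2\,\Gamma_{\tilde g}}\,,\qquad
 \Delta\Gamma=\Gamma(\tilde g\to\bar\chi+\text{anything})-\Gamma(\tilde g\to\chi+\text{anything})\,.
\end{equation}

We keep the squarks $\tilde Q$ and $\tilde t_R$ and define $r_Q=1/m_{\tilde Q}^2$, $r_U=1/m_{\tilde t_R}^2$. Integrating them out gives, in two-component notation (cf.~\cite{GGS}),
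\begin{align}
 \mathcal L_6&=\sqrt2\,g_3\,e^{i\phi}\left(O_h+O_\lambda+O_{\text{RPV}}\right)+\text{h.c.}\,,\label{eq:L6}\\
 O_h&=h_t\left[r_Q\,(\tilde gQ)\!\cdot\!(U\tilde h_u)-r_U\,(\tilde gU)(Q\!\cdot\!\tilde h_u)\right],\nonumber\\
 O_\lambda&=\sqrt2\sum_ig_i\left[r_Q\,(\tilde\lambda_i^{A\dagger}Q^\dagger)\,t_i^A(\tilde gQ)
   -r_U\,(\tilde\lambda_i^{A\dagger}U^\dagger)\,t_i^A(\tilde gU)\right],\nonumber\\
 O_{\text{RPV}}&=-2\lambda\,r_U\,(\tilde gU)(s^{c\dagger}b^{c\dagger})\,.\nonumber
\end{align}
Here $\tilde g$ includes the color generator, parentheses denote spinor contractions, and $t_i^A$ is the hypercharge or weak isospin generator. The light doublet $H$, with conjugate $H_c$, has the interactions
\begin{equation}\label{eq:L4}
 \mathcal L_4=-y_t\,(UQ)\!\cdot\!H-\sqrt2\sum_ig_i\left[\sin\beta\,H^\dagger t_i^A(\tilde\lambda_i^A\tilde h_u)
 +\cos\beta\,H_c^\dagger t_i^A(\tilde\lambda_i^A\tilde h_d)\right]+\text{h.c.}
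\end{equation}
We call its top and gaugino vertices $V_t$ and $V_\lambda$.

Let us first determine the total width. We set $\mg=1$ in intermediate steps. Consider a decay into two massless fermions with momenta $q,p$ and one fermion with momentum $l$, where $l^2=x$. In terms of $s=(p+l)^2$ and $u=2p\cdot q$,
\begin{equation}\label{eq:ps}
 \Gamma=\frac1{512\pi^3}\int_x^1\!ds\int_0^{2\bar u}\!du\;\sum|\mathcal M|^2\,,\qquad
 \bar u=\frac{(1-s)(s-x)}{2s}\,.
\end{equation}
The sum runs over all spins and final-state indices and includes the average over the gluino color. With $\omega(s)=(1-s)^2(s-x)^2$, we need the three integrals
\begin{align}
 f_2(x)&=12\int_x^1\!ds\,\frac{\omega}{s}=1-8x+8x^3-x^4-12x^2\log x\,,\nonumber\\
 f_3(x)&=3\int_x^1\!ds\,\frac{\omega}{s^2}=1+9x-9x^2-x^3+6(x+x^2)\log x\,,\label{eq:f}\\
 f_4(x)&=3x\int_x^1\!ds\,\frac{\omega}{s^3}=-3x\left[3(1-x^2)+(1+4x+x^2)\log x\right].\nonumber
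\end{align}
A product $(\tilde g\psi_1)(\psi_2\psi_3)$ squares to $4(p_{\tilde g}\cdot p_1)(p_2\cdot p_3)$. This integrates to $f_2/12$, whichever of the three fermions is massive. The interference of the two terms in $O_h$ then follows from the Fierz identity
\begin{equation}\label{eq:fierz}
 (\tilde gQ)(U\tilde h_u)+(\tilde gU)(Q\tilde h_u)+(\tilde g\tilde h_u)(QU)=0\,.
\end{equation}
Final states with a gaugino are reached through both $O_\lambda$ and $O_\lambda^\dagger$. Their interference is $2\sqrt x\,u\cos2\phi$, and $u$ integrates to $f_3/6$. Including color and isospin factors, we obtain\footnote{The last term agrees with~\cite{KW}. Our rate for $\tilde g\to\tilde B\,t\bar t$ is smaller than the one quoted there by a factor of 6. Our normalization reproduces the standard result $\Gamma(\tilde g\to q\bar q\tilde\gamma)=\alpha\alpha_se_q^2\mg^5/(48\pi\mq^4)$~\cite{HaberKane}. The bound~\eqref{eq:direct} does not depend on this rate.}
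\begin{align}
 \Gamma_{\tilde g}&=\frac{g_3^2\,\mg^5}{6144\pi^3}\,D\,,\label{eq:width}\\
 D&=4h_t^2\left(r_Q^2+r_Qr_U+r_U^2\right)f_2(x_\mu)+6g_2^2\,r_Q^2K_2
   +\tfrac29g_1^2\left(r_Q^2+8r_U^2\right)K_1+16\lambda^2r_U^2\,,\nonumber
\end{align}
where $x_\mu=\mu^2/\mg^2$ and $K_i=f_2(x_i)+2\sqrt{x_i}f_3(x_i)\cos2\phi$.

We next turn to $\Delta\Gamma$. Since winos and binos themselves decay to higgsinos, three- and four-body final states must be treated together. We therefore regard the rates as cuts of the gluino self-energy. CP exchanges $\chi$ with $\bar\chi$ and reverses $\phi$, so $\Delta\Gamma$ is odd in $\phi$. Only graphs in which both gluino vertices carry the same factor $e^{\pm i\phi}$ can contribute. Baryon number then excludes $O_{\text{RPV}}$. An absorptive part first appears in graphs with two additional renormalizable vertices, which fall into four classes.

\begin{enumerate}
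\item Graphs without a higgsino line only modify the production of winos and binos. Their decays involve real couplings, and the angle-integrated rates do not depend on the spin. Hence they yield $\chi$ and $\bar\chi$ equally often. The same holds for the winos and binos from modulus decay.
\item Graphs with two vertices $O_h$ contain the fields $UU\tilde h_u\tilde h_u$. Closing them takes four vertices from~\eqref{eq:L4}, so they are of higher order.
\item Graphs with two vertices $O_\lambda$ can have a higgsino-Higgs bubble on the gaugino line. By $SU(2)$ invariance, the bubble does not mix wino and bino. Its cuts through $\chi$ and $\bar\chi$ differ by a multiple of $\slashed l\gamma_5$, and
\begin{equation}
 (\slashed l+m_i)\,\slashed l\gamma_5\,(\slashed l+m_i)=(m_i^2-l^2)\,\slashed l\gamma_5\,.
\end{equation}
This structure preserves chirality and cannot connect two fields $\tilde\lambda_i^\dagger$.
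\item Graphs with one vertex each of $O_h$, $O_\lambda$, $V_t$ and $V_\lambda$.
\end{enumerate}

Only the last class remains. Let $a\in\{Q,U\}$ be the quark in $O_\lambda$, and $b$ the other one. Apart from vanishing tadpoles there is a single contraction, in which each pair of vertices is joined by one line:
\begin{equation}\label{eq:graph}
 O_h\overset{a}{\text{------}}O_\lambda\,,\qquad
 O_h\overset{b}{\text{------}}V_t\overset{a}{\text{------}}O_\lambda\,,\qquad
 O_h\overset{\chi}{\text{------}}V_\lambda\overset{\tilde\lambda_i}{\text{------}}O_\lambda\,,\qquad
 V_t\overset{H}{\text{------}}V_\lambda\,.
\end{equation}
Its four cuts are listed in table~\ref{tab:cuts}.

\begin{table}[htp]
\begin{center}
\begin{tabular}{|clll|}
\hline
cut & vertices on one side & final state & origin of the absorptive part\\ \hline
1 & $O_h,\,V_t,\,V_\lambda$ & $\bar a\,a\,\tilde\lambda_i$ & triangle loop\\
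2 & $O_h$ & $\bar a\,\bar b\,\bar\chi$ & triangle loop\\
3 & $O_h,\,V_t$ & $\bar a\,a\,H\,\bar\chi$ & gaugino pole\\
4 & $O_h,\,V_\lambda$ & $\bar a\,\bar b\,H^\dagger\,\tilde\lambda_i$ & none\\ \hline
\end{tabular}
\end{center}
\caption{Cuts of the gluino self-energy graph~\eqref{eq:graph}.}
\label{tab:cuts}
\end{table}

Together with its mirror image, cut $n$ contributes $2\re(e^{2i\phi}I_n)$ to the rate into its final state. The conjugate final state receives $2\re(e^{-2i\phi}I_n)$. By the cutting equation~\cite{Veltman}, $\sum_nI_n$ is the discontinuity of a graph with real couplings, and is therefore real.\footnote{Such relations between cuts are familiar from leptogenesis, see e.g.~\cite{RCV}.} Furthermore, $I_4$ is real because its uncut propagators have no pole inside the phase space: the higgsino has virtuality of at least $m_i^2>\mu^2$, and the quark is timelike. Higgsino number is carried by cuts 2 and 3, so that
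\begin{equation}\label{eq:unitarity}
 \Delta\Gamma=-4\sin2\phi\,\sum_{i,a}\im(I_2+I_3)=4\sin2\phi\,\sum_{i,a}\im I_1\,.
\end{equation}

It remains to evaluate cut 1. Let $q$ be the momentum of the quark line which joins $O_h$ and $O_\lambda$, $p$ that of the other external quark, and $l$ that of the gaugino. In the loop, $b$ carries $k$, the higgsino $k'=p+l-k$, and the Higgs $k-p$. We abbreviate
\begin{equation}
 x=x_i\,,\qquad z=\frac{\mu^2}{m_i^2}\,,\qquad \xi=\frac{\mu\cot\beta}{m_i}\,,\qquad w=k'+\xi\,l\,.
\end{equation}
The two terms in $w$ correspond to a mass insertion on the gaugino and on the higgsino line. The Feynman rules of~\eqref{eq:L6} and~\eqref{eq:L4} give
\begin{equation}\label{eq:loop}
 \sum\mathcal M_{\text{loop}}\mathcal M_{\text{tree}}^*
 =-e^{2i\phi}\,\frac{g_3^2\,y_t^2}{16\pi^2}\,C_{ia}\,r_a\sqrt x
 \int\!\frac{d^4k}{i\pi^2}\;
 \frac{r_a\tr[q\bar wk\bar p]+4r_b\,(k\cdot p)(q\cdot w)}{k^2\,(k-p)^2\,(k'^2-zx)}\,.
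\end{equation}
Inside the trace, $q$ stands for $q\cdot\sigma$, $\bar w$ for $w\cdot\bar\sigma$, and so on. The relative sign of the two terms can be checked with~\eqref{eq:fierz}. Its three spinor structures lead to $\tr[q\bar wk\bar p]$, $-4(k\cdot p)(q\cdot w)$ and $\tr[w\bar qk\bar p]$, which indeed add up to zero.

The group factor is $C_{ia}=-2g_i^2\tr(t^A_at^A_H)$, where the generators act on the singlet formed by $a$, $b$ and $H$, and the trace supplies the isospin multiplicity of 2. In terms of quadratic Casimirs, $\tr(t_a^At_H^A)=\mathcal C_b-\mathcal C_a-\mathcal C_H$. Therefore
\begin{equation}\label{eq:C}
 C_{2Q}=3g_2^2\,,\qquad C_{2U}=0\,,\qquad C_{1Q}=-\tfrac13g_1^2\,,\qquad C_{1U}=\tfrac43g_1^2\,.
\end{equation}

We write $\pi\langle N\rangle$ for the imaginary part of the integral in~\eqref{eq:loop} with numerator $N$. The ultraviolet divergence is real and drops out. Both $k^2$ and $2k\cdot p=k^2-(k-p)^2$ cancel a propagator and leave two-point functions with total momentum $P=l$ or $P=p+l$. Such a function has imaginary part $\pi(1-\mu^2/P^2)$, and the mean higgsino momentum on its cut is $(1+\mu^2/P^2)P/2$. It follows that
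\begin{align}
 &\langle k^2\rangle=1-z\,,\qquad \langle2k\cdot p\rangle=-z\,\frac{s-x}{s}\,,\nonumber\\
 &\langle2k\cdot p\;k'\rangle=\frac{1-z^2}2\,l-\frac12\Big(1-\frac{z^2x^2}{s^2}\Big)(p+l)\,.\label{eq:bubbles}
\end{align}
In the decomposition $\langle k\rangle=\alpha_p\,p+\alpha_l\,l$, the first term drops out of the trace because $p\bar p=0$. Contracting with $2p$ and using $2p\cdot l=s-x$ gives $\alpha_l=-z/s$. With $2q\cdot l=1-s-u$, we arrive at
\begin{align}
 \langle\tr[q\bar wk\bar p]\rangle&=u\left[\alpha_l\,(s+\xi x)-\langle k^2\rangle\right]
   =-u\Big(1+\xi z\,\frac xs\Big)\,,\label{eq:Na}\\
 \langle4(k\cdot p)(q\cdot w)\rangle&=-\frac u2-\frac{z^2}2\Big[1-s-u-(1-s)\frac{x^2}{s^2}\Big]
   -\xi z\,(1-s-u)\,\frac{s-x}s\,.\label{eq:Nb}
\end{align}
No scalar triangle integral is left, and the result is infrared finite.\footnote{For $\mu=0$, the cut in $s$ contributes $-us/(s-x)$ to~\eqref{eq:Na}. This is the $s$-wave rescattering between the three-body states. The cut in $l^2$ adds $ux/(s-x)$ and represents the four-body final state. Omitting it would overestimate the asymmetry.}

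Both expressions are linear in $u$, so that we may replace $u$ by its mean $\bar u$ in~\eqref{eq:ps}. Since $1-s-\bar u=\bar u\,(s+x)/(s-x)$, the right-hand side of~\eqref{eq:Nb} becomes
\begin{equation}
 -\bar u\left[\frac12+\frac{z^2}2\Big(1+\frac{2x}s\Big)+\xi z\Big(1+\frac xs\Big)\right].
\end{equation}
The remaining integrals are $\int ds\,2\bar u^2=f_3/6$ and $\int ds\,2\bar u^2x/s=f_4/6$. Inserting them into~\eqref{eq:unitarity} and~\eqref{eq:defeps}, we obtain our main result,
\begin{equation}\label{eq:main}
 \boxed{\;\epsilon_\chi=\frac{y_t^2\,\sin2\phi}{4\pi\,D}\sum_{i=1,2}\;\sum_{a=Q,U}C_{ia}\,\sqrt{x_i}\;r_a\left(r_aF_i+r_bG_i\right)\;}
\end{equation}
with $D$ from~\eqref{eq:width}, $C_{ia}$ from~\eqref{eq:C} and
\begin{equation}
 F_i=f_3+\xi z\,f_4\,,\qquad
 G_i=\frac12f_3+\frac{z^2}2\,(f_3+2f_4)+\xi z\,(f_3+f_4)\,,
\end{equation}
where $x$, $z$ and $\xi$ refer to gaugino $i$. Numerator and denominator of~\eqref{eq:main} are both quadratic in $r_{Q,U}$. The asymmetry is thus unchanged if all squark masses are scaled up. It also stays finite for $\lambda\to0$.

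\begin{table}[htp]
\begin{center}
\begin{tabular}{|cccc|ccccccc|}
\hline
spectrum & $\mg$ & $\mu$ & $f_2(x_\mu)$ & gaugino & $m_i$ & $f_2$ & $f_3$ & $f_4$ & $F_i$ & $G_i$\\ \hline
A & $5$ & $0.75$ & $0.843$ & wino & $1.5$ & $0.520$ & $0.319$ & $0.086$ & $0.321$ & $0.185$\\
  &     &        &         & bino & $1$   & $0.742$ & $0.542$ & $0.089$ & $0.550$ & $0.438$\\ \hline
B & $10$ & $3.6$ & $0.392$ & wino & $4$   & $0.315$ & $0.165$ & $0.062$ & $0.174$ & $0.210$\\
  &      &       &         & bino & $5$   & $0.161$ & $0.073$ & $0.035$ & $0.075$ & $0.063$\\ \hline
\end{tabular}
\end{center}
\caption{Benchmark spectra (masses in TeV, $\tan\beta=5$) and the functions entering~\eqref{eq:main}.}
\label{tab:spectra}
\end{table}

Table~\ref{tab:spectra} defines two benchmarks. Spectrum A has the gaugino masses used in~\cite{KW}. Spectrum B is heavier and more compressed. For $m_{\tilde Q}=m_{\tilde t_R}\equiv\mq$ we find
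\begin{equation}\label{eq:AB}
 \epsilon_\chi^{\text A}=\frac{1.0\times10^{-2}\,\sin2\phi}{7.76+0.52\cos2\phi+16\lambda^2}\,,\qquad
 \epsilon_\chi^{\text B}=\frac{9.2\times10^{-3}\,\sin2\phi}{3.74+0.34\cos2\phi+16\lambda^2}\,.
\end{equation}
For small $\lambda$ and $\phi=45^\circ$, this amounts to $1.3\times10^{-3}$ and $2.5\times10^{-3}$.

The pattern of squark masses is of minor importance. For spectrum A, the asymmetry becomes $1.0\times10^{-3}$ if $m_{\tilde Q}^2=2m_{\tilde t_R}^2$, and $0.4\times10^{-3}$ if $\tilde Q$ decouples completely. The other squarks have small Yukawa couplings and only add gaugino channels to $D$. If all squarks are degenerate, they add $12g_2^2K_2+\frac{16}3g_1^2K_1$ to $D\,\mq^4$, and the asymmetry is $0.9\times10^{-3}$.

Equation~\eqref{eq:main} is a leading order result. We have not calculated the relative corrections of order $\mg^2/\mq^2$, $A_t\mg/\mq^2$, $m_h^2/(m_i-\mu)^2$ and $(\alpha_s/\pi)\log(\mq/\mg)$. We expect them at the level of a few tens of percent for the lightest squarks considered below. Hadronization changes the inclusive gluino rates only by powers of $\Lambda_{\text{QCD}}/\mg$.

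\section{Baryogenesis Mechanism}\label{sec:mechanism}

Exchange of $\tilde t_R$ also induces the operator $2\lambda h_tr_U\,(Q\!\cdot\!\tilde h_u)(s^{c\dagger}b^{c\dagger})$. It mediates the decays
\begin{equation}
 \chi^-\to b\,b\,s\quad(B=+1)\,,\qquad\chi^+\to\bar b\,\bar b\,\bar s\quad(B=-1)\,.
\end{equation}
The electric charge of the chargino thus fixes the baryon number of its decay products.\footnote{The wrong-sign mode $\chi^+\to tts$ needs the bottom Yukawa coupling. For $\tan\beta=5$ and $m_{\tilde b_R}\geq m_{\tilde t_R}$, it contributes at most at the percent level.} From~\eqref{eq:ps}, with a color factor of 6, the rate is
\begin{equation}\label{eq:rpv}
 \Gamma_{\text{RPV}}=\frac{\lambda^2h_t^2\,\mu^5}{256\pi^3\,m_{\tilde t_R}^4}\,.
\end{equation}

The neutral higgsinos behave differently. Electroweak symmetry breaking splits them into two Majorana states. To second order in $m_W$, the chargino and neutralino mass matrices give
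\begin{align}
 m_{\chi^0_{1,2}}&=\mu\mp\frac{1\pm\sin2\beta}2\,m_W^2\left(\frac1{m_2\mp\mu}+\frac{\tan^2\theta_W}{m_1\mp\mu}\right),\nonumber\\
 m_{\chi^\pm}&=\mu-m_W^2\,\frac{\mu+m_2\sin2\beta}{m_2^2-\mu^2}+0.35\gev\,,
\end{align}
where the last term is the radiative splitting~\cite{ThomasWells,Nagata}. The neutral splitting $\delta m$ is of order GeV and far exceeds the width $\Gamma$. Oscillations then reduce the neutral asymmetry by $\Gamma^2/(\Gamma^2+\delta m^2)$ (cf.~\cite{Rompineve}), and we discard it. Transitions from the neutral states back to charginos produce both signs equally. The charged asymmetry cannot oscillate, but a chargino must decay through~\eqref{eq:rpv} before it turns into a neutralino. Two processes compete.

The first is the weak decay. In both benchmarks $\chi_2^0$ is heavier than the chargino, while
\begin{equation}
 \Delta=m_{\chi^\pm}-m_{\chi_1^0}=\frac{m_W^2}2\left[\frac{1-\sin2\beta}{m_2+\mu}+\tan^2\theta_W\,\frac{1+\sin2\beta}{m_1-\mu}\right]+0.35\gev\,.
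\end{equation}
With $\tan^2\theta_W=0.3$, this is $6.6\gev$ for A and $1.6\gev$ for B. The rate into one Majorana state is half of the rate for a Dirac doublet~\cite{ThomasWells},
\begin{equation}\label{eq:weak}
 \Gamma_{\text{weak}}\simeq N_d\,\frac{G_F^2\,\Delta^5}{30\pi^3}\,.
\end{equation}
To be conservative, we treat all $N_d=9$ lepton and light quark doublets as massless.

The second is charged-current scattering in the plasma, such as $\chi^+e^-\to\chi^0\nu$. It is enhanced by the boost $\gamma\le m_\varrho/(2\mu)$ of the charginos. Each doublet provides two helicity states which can absorb the charge. Neglecting $\Delta$, the cross section on one such state, of energy $E$ in the chargino rest frame, obeys
\begin{equation}
 \frac{d\sigma}{dt}\le\frac{2G_F^2}\pi\,\frac{m_W^4}{(m_W^2-t)^2}\,,\quad 0\le-t\le4E^2
 \qquad\Longrightarrow\qquad\sigma\le\frac{2G_F^2}\pi\min\left(4E^2,\,m_W^2\right).
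\end{equation}
For a thermal fermion of momentum $k$ we have $E=\gamma k(1-v\cos\theta)$. The rate per proper time is $2N_d\,\gamma\int dn\,(1-v\cos\theta)\,\sigma$. The angular average of $(1-v\cos\theta)^3$ is at most 2, while $\int dn=0.091\,T^3$ and $\int dn\,k^2=1.18\,T^5$. Hence\footnote{The reaction $\chi^+\gamma\to\chi^0W^+$ requires $E>m_W$ and is Boltzmann suppressed at the reference point.}
\begin{equation}\label{eq:scat}
 \Gamma_{\text{scat}}\lesssim N_d\,G_F^2\,\min\left(12\,\gamma^3T^5,\;0.12\,\gamma\,m_W^2T^3\right).
\end{equation}
Chargino annihilation is negligible at these densities and would not change the asymmetry. As in~\cite{KW}, the plasma is too cold to wash out the baryons once they are made.

The baryon number per gluino is therefore
\begin{equation}\label{eq:final}
 \epsilon_{\text{CP}}=\eta\;\epsilon_\chi\,,\qquad
 \eta=\frac{\Gamma_{\text{RPV}}}{\Gamma_{\text{RPV}}+\Gamma_{\text{weak}}+\Gamma_{\text{scat}}}\,.
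\end{equation}
There is no conflict with the Nanopoulos-Weinberg theorem~\cite{NW}, since the gluino has baryon number conserving decays. The baryon yield vanishes for $\lambda\to0$, as it must, but only after $\Gamma_{\text{RPV}}$ has dropped below the two small weak rates.

We evaluate~\eqref{eq:scat} at the reference point~\eqref{eq:ref}, with $T=T_\varrho$ and the maximal boost. This gives
\begin{equation}
 \left(\Gamma_{\text{weak}},\,\Gamma_{\text{scat}}\right)\simeq
 \begin{cases}(1.6\times10^{-8},\;1.2\times10^{-9})\gev&\text{(A),}\\
 (1.3\times10^{-11},\;1.1\times10^{-11})\gev&\text{(B).}\end{cases}
\end{equation}
More than half of the chargino asymmetry is converted if
\begin{equation}\label{eq:lambda}
 \lambda\gtrsim\begin{cases}0.1\;\left(m_{\tilde t_R}/10\tev\right)^2&\text{(A),}\\
 2\times10^{-3}\;\left(m_{\tilde t_R}/50\tev\right)^2&\text{(B).}\end{cases}
\end{equation}
A heavier spectrum helps in three ways: it raises $\Gamma_{\text{RPV}}$, lowers $\Delta$ and lowers the boost.

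\begin{table}[htp]
\begin{center}
\begin{tabular}{|ccc|ccc|c|}
\hline
spectrum & $\mq$ [TeV] & $\lambda$ & $\eta$ & $\epsilon_{\text{CP}}$ at $\phi=45^\circ$ & required $\phi$ & bound~\eqref{eq:direct}\\ \hline
A & $10$ & $0.3$ & $0.90$ & $1.0\times10^{-3}$ & $5.5^\circ$ & $1.8\times10^{-4}$\\
A & $20$ & $0.4$ & $0.51$ & $0.5\times10^{-3}$ & $11^\circ$ & $4.4\times10^{-5}$\\
B & $20$ & $10^{-3}$ & $0.93$ & $2.3\times10^{-3}$ & $2.4^\circ$ & $1.8\times10^{-4}$\\
B & $50$ & $10^{-2}$ & $0.97$ & $2.4\times10^{-3}$ & $2.3^\circ$ & $2.8\times10^{-5}$\\
B & $300$ & $0.2$ & $0.91$ & $1.9\times10^{-3}$ & $2.9^\circ$ & $7.8\times10^{-7}$\\ \hline
\end{tabular}
\end{center}
\caption{Baryon yield per gluino from~\eqref{eq:AB} and~\eqref{eq:final}, and the phase which reproduces the observed asymmetry at the reference point~\eqref{eq:ref}. The last column bounds the direct mechanism of~\cite{KW} at the same gluino and stop mass, for any value of its other parameters. In the last row, the squarks lie above the gravitino mass of the M-theory model.}
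\label{tab:results}
\end{table}

Our results are collected in table~\ref{tab:results}. In all rows, scattering makes up less than 5\% of the total chargino rate, so that the energy spectrum of the charginos hardly matters.\footnote{Moduli which decay early meet a hotter plasma. During modulus domination, the radiation density is $\frac45\Gamma_\varrho M_{\text P}^2/t$, so a fraction $\frac4{15}(T_\varrho/T)^4$ of the decays occurs above the temperature $T$ (for constant $g_*$). Averaging a rate $\propto T^5$ over this distribution turns a small loss $\delta$ at $T_\varrho$ into about $1.1\,\delta^{4/5}$. This stays below 10\% in table~\ref{tab:results}.} For the gaugino and stop masses of~\cite{KW} (first row), the yield is more than five times the bound on the direct mechanism. For squarks at the gravitino mass (fourth row), it exceeds the bound by a factor of about 85. There the direct mechanism falls short even for maximal phase, while the chargino mechanism needs $\phi\simeq2^\circ$ and $\lambda\simeq10^{-2}$.

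The mechanism favors a low reheating temperature. For the heavier moduli of the type IIb and heterotic models, the second entry in~\eqref{eq:scat} applies and grows as $m_\varrho^{11/2}$. At the lower end of the type IIb range ($m_\varrho=1000\tev$, $c\simeq0.11$, $Y_{\tilde g}\simeq0.8\times10^{-7}$), spectrum B with $\mq=20\tev$ and $\lambda=0.2$ still has $\eta\simeq0.9$. The observed asymmetry is then reached for a large phase. For moduli of several thousand TeV, scattering can remove most of the charginos, and we do not claim an improvement there.

Light higgsinos also make electric dipole moments sensitive to the phase $\theta_\mu=\arg(\mu M_2)$, which we have set to zero. The Higgs-photon Barr-Zee diagram gives~\cite{Nagata}
\begin{equation}
 |d_e|\simeq\frac{2e^3g_2^2\,m_e}{(4\pi)^4}\;\frac{\sin2\beta\,|\sin\theta_\mu|}{\mu\,m_2}\left(2+\log\frac{\mu^2}{m_h^2}\right)
\end{equation}
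for $m_h\ll\mu\ll m_2$. Used as an order of magnitude estimate, this is $6\times10^{-29}\,e\,$cm (A) and $7\times10^{-30}\,e\,$cm (B) times $|\sin\theta_\mu|$. The experimental limit is $4.1\times10^{-30}\,e\,$cm~\cite{Roussy}. Spectrum A thus needs $\theta_\mu$ to be a few times smaller than the phase $2\phi$ of the gluino mass. In spectrum B, the two can be of the same size. A full analysis of dipole moments requires a model for the phases and is not attempted here.

\section{Hidden Sector Implementation}

Following~\cite{Pierce}, Kane and Winkler also considered a hidden bino $\tilde B'$. Its couplings are those of the bino times a small mixing parameter with phase $\phi'$, and its abundance can reach $Y_{\tilde B'}\sim10^{-6}$. For $m_{\tilde B'}=6\tev$, $\mg=3\tev$, $m_{\tilde t}=10\tev$ and $\lambda\gg g_3$, they found $\epsilon_{\text{CP}}\simeq2\times10^{-3}\sin2\phi'$, again falling as $m_{\tilde t}^{-2}$~\cite{KW}. Spectrum B already matches this value without a hidden sector. If a hidden bino does exist, charginos improve on it as well.

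With a light higgsino, the dominant decays are $\tilde B'\to\chi H^\dagger,\,\bar\chi H$. This is the type of decay considered by Rompineve~\cite{Rompineve}, here with the MSSM gauginos in the loop. For large $\tan\beta$ and $\mu\ll m_{\tilde B'}$, the couplings~\eqref{eq:L4} coincide with those of a seesaw model in which $\tilde h_u$ is the only lepton doublet. We can thus use the leptogenesis result of~\cite{CRV}. A singlet with coupling $h_i$, relative phase $\phi'$ and squared mass ratio $x_i'=m_i^2/m_{\tilde B'}^2$ contributes $|h_i|^2\sin2\phi'\,(f_V+f_S)/(8\pi)$ to the doublet asymmetry. The vertex and self-energy functions are
\begin{equation}
 f_V(x)=\sqrt x\left[1-(1+x)\log\frac{1+x}x\right],\qquad f_S(x)=\frac{\sqrt x}{1-x}\,.
\end{equation}
In our case $|h_i|^2=g_i^2/2$. For the wino, the vertex graph acquires the factor $\sigma^A\sigma^A=3$, and the self-energy graph vanishes by $SU(2)$ invariance. Keeping the charged half of the doublet, we obtain
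\begin{equation}\label{eq:hidden}
 |\epsilon_\chi|=\frac{|\sin2\phi'|}{32\pi}\,\Big|\,3g_2^2\,f_V(x_2')+g_1^2\left[f_V(x_1')+f_S(x_1')\right]\Big|\,.
\end{equation}
Neither the squark masses nor $\lambda$ appear. For $m_{\tilde B'}=6\tev$ and the gaugino masses of spectrum A, we have $f_V(x_2')=-0.50$, $f_V(x_1')=-0.45$ and $f_S(x_1')=0.17$. This gives $|\epsilon_\chi|\simeq6\times10^{-3}\,|\sin2\phi'|$, three times the value quoted above. The conversion into baryons proceeds as in section~\ref{sec:mechanism}. For $Y_{\tilde B'}=10^{-6}$ and $\eta\simeq0.9$, a phase of about half a degree is sufficient.

\section{Conclusion}

A decaying modulus leaves fewer than $10^{-6}$ gluinos per unit entropy in the models of~\cite{KW}. Each of them must therefore supply more than $10^{-4}$ baryons. The direct R-parity violating decay achieves this only if a stop lies within about a factor of two of the gluino mass.

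We showed that this restriction disappears if the higgsino is the lightest superpartner. The gluino phase then generates a chargino asymmetry through the exchange of the light Higgs doublet. We calculated it at leading order, including the interference with the cascades through winos and binos. The result~\eqref{eq:main} is of order $10^{-3}\sin2\phi$. It is independent of the squark mass scale and does not rely on R-parity violation or on a resonance.

We then followed the charginos through the plasma. Their asymmetry becomes baryon number if the decay to three quarks is faster than the weak decay and charged-current scattering. For a modulus near $100\tev$ and a higgsino of a few TeV, this holds for couplings down to $\lambda\sim10^{-3}$, or for squarks up to several hundred TeV. With MSSM fields only, the yield reaches $2.4\times10^{-3}$ per gluino, compared to the previous maximum of $3\times10^{-4}$. The required phase drops from about $10^\circ$ to about $2^\circ$, and to half a degree with a hidden bino. For moduli of several thousand TeV, the hotter plasma limits the mechanism.

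The scenario implies a charged higgsino which decays to $bbs$ with a sizeable branching ratio. For the lighter spectra, this can be searched for at colliders. If the electroweak phases are comparable to the gluino phase, improved measurements of the electron dipole moment will probe the heavier spectra as well.

\begin{thebibliography}{99}
\bibitem{Coughlan} G.D. Coughlan et al., Phys. Lett. 131B (1983) 59.
\bibitem{Kitano} R. Kitano, H. Murayama and M. Ratz, Phys. Lett. B669 (2008) 145, 0807.4313.
\bibitem{Allahverdi} R. Allahverdi, B. Dutta and K. Sinha, Phys. Rev. D82 (2010) 035004, 1005.2804.
\bibitem{Ishiwata} K. Ishiwata, K.S. Jeong and F. Takahashi, JHEP 02 (2014) 062, 1312.0954.
\bibitem{Baer} H. Baer, V. Barger and R. Wiley Deal, (2026), 2609.04412.
\bibitem{KW} G. Kane and M.W. Winkler, \textit{Baryogenesis from a Modulus Dominated Universe}, (2019), 1909.04705.
\bibitem{Cui} Y. Cui, JHEP 12 (2013) 067, 1309.2952.
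\bibitem{ACN} G. Arcadi, L. Covi and M. Nardecchia, Phys. Rev. D92 (2015) 115006, 1507.05584.
\bibitem{ACK} G. Arcadi, L. Covi and S. Khan, (2026), 2612.02383.
\bibitem{Pierce} A. Pierce and B. Shakya, JHEP 06 (2019) 096, 1901.05493.
\bibitem{ClineRaby} J.M. Cline and S. Raby, Phys. Rev. D43 (1991) 1781.
\bibitem{Rompineve} F. Rompineve, JHEP 08 (2014) 014, 1310.0840.
\bibitem{Elor} G. Elor and R. McGehee, Phys. Rev. D103 (2021) 035005, 2011.06115.
\bibitem{Elahi} F. Elahi, G. Elor and R. McGehee, Phys. Rev. D105 (2022) 055024, 2109.09751.
\bibitem{Bomark} N.E. Bomark et al., (2014), 1410.0921.
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. 641 (2020) A6, 1807.06209.
\bibitem{GGS} P. Gambino, G.F. Giudice and P. Slavich, Nucl. Phys. B726 (2005) 35, hep-ph/0506214.
\bibitem{HaberKane} H.E. Haber and G.L. Kane, Phys. Rept. 117 (1985) 75.
\bibitem{Veltman} M.J.G. Veltman, Physica 29 (1963) 186.
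\bibitem{RCV} E. Roulet, L. Covi and F. Vissani, Phys. Lett. B424 (1998) 101, hep-ph/9712468.
\bibitem{ThomasWells} S.D. Thomas and J.D. Wells, Phys. Rev. Lett. 81 (1998) 34, hep-ph/9804359.
\bibitem{Nagata} N. Nagata and S. Shirai, JHEP 01 (2015) 029, 1410.4549.
\bibitem{NW} D.V. Nanopoulos and S. Weinberg, Phys. Rev. D20 (1979) 2484.
\bibitem{Roussy} T.S. Roussy et al., Science 381 (2023) 46, 2212.11841.
\bibitem{CRV} L. Covi, E. Roulet and F. Vissani, Phys. Lett. B384 (1996) 169, hep-ph/9605319.
\end{thebibliography}
\end{document}
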